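\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\lra}{\longrightarrow}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\M}{\mathcal{M}}

\title[The General Plane Section of a Non-aCM Curve]
{The General Plane Section of a Non Arithmetically Cohen-Macaulay Curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Abstract: We give a short proof of E.~Gorla's characterization of the degree
matrices of general plane sections of non arithmetically Cohen-Macaulay curves in
$\PP^3$. For every degree matrix with at least two rows and an entry at most $2$,
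one explicit formula produces a reduced curve of the required kind, consisting of
some lines and a plane curve. The curve is connected except for one family of
$2\times 3$ matrices. We show that no reduced, connected example exists for that
family, which corrects the list of exceptions in the original statement. A single
link then gives Gorla's theorem on smooth curves, for matrices with positive
subdiagonal and at least three rows.

\bigskip

An arithmetically Cohen-Macaulay (aCM) curve $C\subset\PP^3$ has the same graded
Betti numbers as its general plane section $X$. These numbers are recorded by the
degree matrix of $X$, and one may ask when this matrix alone guarantees that $C$ is
aCM. In characteristic $0$ it does so if all of its entries are at least $3$. This
comes from work of R.~Strano, of C.~Huneke and B.~Ulrich, and of J.~Migliore (see
\cite{S}, \cite{HU}, \cite{M2}).

The main theorem of E.~Gorla's paper \cite{G} is the converse: every degree matrix
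with at least two rows and an entry at most $2$ comes from a reduced, non-aCM
curve, which can almost always be taken connected (Theorem~2.18; we use the
numbering of the arXiv version). Her proof first treats a special class of
matrices, by comparing two resolutions of an Artinian ideal and analyzing the
possible cancellations (Theorem~2.7). The other matrices are reached by an
induction on the size, which splits into three cases. To obtain smooth curves
(Theorem~3.15), she gives a second construction for $2\times 3$ matrices
(Theorem~2.14), follows generators and singularities through the induction, and
performs a link. The purpose of this paper is to replace both constructions and the
induction with one formula.

{\em Section 1} fixes the notation and lists the standard facts that we use. It
also disposes of matrices with one row.

In {\em Section 2} we prove the characterization. The known implication is
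reproved in Proposition~\ref{nec}, and the converse is Theorem~\ref{main}. We cut
an aCM union of lines with a plane, and add a curve in that plane through all the
intersection points but one. A certain product of linear forms $N$ then does two
jobs. It is a nonzero element of the deficiency module, and its multiples by
linear forms show that the general plane section has the prescribed Hilbert-Burch
matrix. Theorem~2.18 of \cite{G} asserts connectedness for all matrices except
the $2\times 3$ matrix of ones. That matrix is in fact the first of an infinite
family of exceptions (Proposition~\ref{exc}), and Theorem~\ref{main} gives a
connected curve whenever a reduced, connected one exists.

Several ingredients are borrowed. Bidiagonal matrices and aCM unions of lines go
back to F.~Gaeta (see \cite{Ga}, and also \cite{GM}). The ideal that we find for
the plane section is a basic double link in the sense of R.~Lazarsfeld and
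P.~Rao \cite{LR}. The closest earlier construction is Theorem~2.14 of \cite{G},
where the device of omitting one point is applied to two complete intersections,
for $2\times 3$ matrices. Our contribution is the explicit choice that makes this
device work in every size, with no resolution to compute beyond the Hilbert-Burch
Theorem.

In {\em Section 3} we deduce the theorem on smooth curves
(Theorem~\ref{smooth}). The link is the one used in \cite{G}, and what it requires
of the starting curve can now be read off from the equations. We do not revisit the
results of \cite{G} on integral curves with a $2\times 3$ matrix, or on Buchsbaum
curves.

\section{Preliminaries and Notation}

Let $k$ be an algebraically closed field, of any characteristic unless we say
otherwise, and let $S=k[x_0,\ldots,x_3]$. By a {\em curve} we mean a locally
Cohen-Macaulay closed subscheme $C\subset\PP^3$ of pure dimension one. Its
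saturated ideal is $I_C$. Its {\em deficiency module}
$\M_C=\bigoplus_n H^1(\I_C(n))$ has finite length, and vanishes exactly when $C$ is
aCM. An aCM curve is connected, and its ideal stays saturated when we add the
equation of a plane that contains none of its components. If $C_1,C_2$ are aCM
curves with no common component, the Mayer-Vietoris sequence gives
\begin{equation}\label{MV}
\M_{C_1\cup C_2}\cong I_{C_1\cap C_2}/(I_{C_1}+I_{C_2}),
\end{equation}
where $I_\emptyset=S$.

We use the Hilbert-Burch Theorem (\cite{E}, Theorem 20.15) in the following form.
If the maximal minors of a homogeneous $t\times(t+1)$ matrix generate an ideal of
height two, then the ideal is Cohen-Macaulay and the matrix gives a free resolution
of it. The resolution is minimal if no entry is a nonzero constant. Every
homogeneous Cohen-Macaulay ideal of height two has a minimal resolution of this
kind.

Let $X$ be the section of $C$ by a general plane $L=0$, and let $R=S/(L)$. The
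saturated ideal $I_X\subset R$ has a minimal free resolution
\begin{equation}\label{res}
0\lra\bigoplus_{i=1}^t R(-m_i)\lra\bigoplus_{j=1}^{t+1}R(-d_j)\lra I_X\lra 0,
\end{equation}
with $m_1\geq\ldots\geq m_t$ and $d_1\geq\ldots\geq d_{t+1}$. The {\em degree
matrix of $X$} has entries $a_{i,j}=m_i-d_j$, the smallest being $a_{t,1}$. Its
diagonal is positive. Indeed, if $a_{h,h}\leq 0$, the first $h$ columns of the
Hilbert-Burch matrix vanish outside the first $h-1$ rows, so one of the maximal
minors is zero.

\begin{defn}
A {\em degree matrix} is a $t\times(t+1)$ matrix $M=(a_{i,j})=(m_i-d_j)$ with
positive diagonal, where $(m_i)$ and $(d_j)$ are non-increasing sequences of
integers. We add a common constant to the two sequences so that, as in
(\ref{res}),
\begin{equation}\label{dj}
d_j=\sum_{i<j}a_{i,i}+\sum_{i\geq j}a_{i,i+1}\qquad\mbox{for all }j.
\end{equation}
\end{defn}

The existence theorem concerns $t\geq 2$. The one-row matrices with an entry at
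most $2$ are quickly dealt with.

\begin{ex}
If $C$ is reduced and connected, then $H^1(\I_C)=0$, so a linear form in $I_X$
lifts to $I_C$. Hence $M=(1,b)$ forces such a curve to be planar, and so aCM. For
$M=(2,b)$ with $b\geq 2$, let $C$ consist of $b-1$ lines of one ruling of a smooth
quadric and $b+1$ lines of the other. This curve is reduced and connected, and
$h^1(\I_C(b-1))=h^1(\OO_{\PP^1\times\PP^1}(0,-2))=1$. Its general plane section
consists of $2b$ points on a smooth conic, so it has degree matrix $(2,b)$.
\end{ex}

\section{Degree matrices of non Cohen-Macaulay space curves}

We begin with the known half of the characterization (\cite{HU}, \cite{M2}). The
proof is included for completeness. It is the differentiation argument behind the
Socle Lemma of Huneke and Ulrich.

\begin{prop}\label{nec}
Suppose that $k$ has characteristic $0$. If $C$ is not aCM, then the degree matrix
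of its general plane section has $a_{t,1}\leq 2$.
\end{prop}

\begin{proof}
Write $\M=\M_C$ and consider the exact sequence
\begin{equation}\label{restr}
I_C\lra I_X\lra\M(-1)\stackrel{L}{\lra}\M\lra H^1_*(\I_X).
\end{equation}
As $\M$ is nonzero and of finite length, there is a least $n$ for which
$L:\M_n\to\M_{n+1}$ has a nonzero kernel $K$. The cokernel of $I_C\to I_X$ starts
in degree $n+1$, so $n+1\leq d_1$. By (\ref{restr}) and (\ref{res}), $\M/L\M$ embeds
in $\bigoplus_i H^2_*(\OO_{\PP^2}(-m_i))$, whose socle lies in the degrees $m_i-3$.
It is therefore enough to find a nonzero socle element of $\M/L\M$ of degree at
most $n$, for then $m_t-3\leq n\leq d_1-1$.

This is a question about ranks of matrices that depend polynomially on $L$. So we
may extend scalars to $k(u_0,\ldots,u_3)$ and take $L=\sum u_ix_i$. Let $r\geq 0$ be
maximal with $K\subseteq L^r\M$, and choose $\eta\in\M_{n-r}\setminus L\M$ with
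$L^r\eta\in K$. Differentiating $L^{r+1}\eta=0$ with respect to $u_i$ gives
$$L^r\theta=0,\qquad\mbox{where}\quad
\theta=(r+1)x_i\eta+L\,\partial\eta/\partial u_i.$$
If $r=0$, then $\theta=0$. If $r>0$, then $L^{r-1}\theta\in K\subseteq L^r\M$, and
$\theta\in L\M$ because $L^{r-1}$ is injective on $\M_{n-r+1}$. In both cases
$x_i\eta\in L\M$ for every $i$, so $\eta$ gives the required socle element.
\end{proof}

The following matrices need separate attention.

\begin{ex}
The $2\times 3$ degree matrices with $a_{1,1}=a_{2,2}=a_{2,3}=1$ are
$$E_b=\left(\begin{array}{ccc}1&b&b\\ 2-b&1&1\end{array}\right),\qquad b\geq 1.$$
Since $m_t=a_{1,1}+\ldots+a_{t,t}+a_{t,t+1}$, they have $m_t=3$, while every other
degree matrix with $t\geq 2$ has $m_t>3$.
\end{ex}

We now come to the main theorem.

\begin{thm}\label{main}
Let $M$ be a degree matrix with $t\geq 2$ rows and $a_{t,1}\leq 2$. Then $M$ is the
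degree matrix of the general plane section of a reduced, non-aCM curve
$C\subset\PP^3$. If $M$ is not one of the matrices $E_b$, then $C$ can be chosen
connected.
\end{thm}

\begin{proof}
Take a collection of linear forms, any four of which are independent. Call one of
them $x$. Using each of the others once, form products $F_1,\ldots,F_t$ and
$G_1,\ldots,G_t$ with
$$\deg F_1=a_{1,1}-1,\qquad \deg F_i=a_{i,i}\;\;(i\geq 2),\qquad
\deg G_i=a_{i,i+1}.$$
Here $F_1=1$ if $a_{1,1}=1$. Let $y$ be one of the linear factors of $F_t$, and $z$
one of those of $G_t$. Up to sign, the maximal minors of
$$A=\left(\begin{array}{ccccc}
F_1&-G_1&&&\\
&F_2&-G_2&&\\
&&\ddots&\ddots&\\
&&&F_t&-G_t\end{array}\right)$$
are $\Delta_j=F_1\cdots F_{j-1}G_j\cdots G_t$, for $1\leq j\leq t+1$. Let $J$ be the
ideal that they generate. For a general linear form $w$, set
$$N=\frac{F_1\cdots F_t\,G_t}{yz},\qquad \ell=3-a_{t,1},\qquad
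Q=\Delta_1+w^{\ell}N.$$
The hypothesis says that $\ell\geq 1$. Since $\deg N=m_t-3=d_1-\ell$, the form $Q$
is homogeneous of degree $d_1$. Our curve is
$$C=C_1\cup C_2,\qquad C_1=V(J),\qquad C_2=V(x,Q).$$
Its properties will follow from the two identities
\begin{equation}\label{key}
zN=(F_t/y)\,\Delta_t,\qquad yN=(G_t/z)\,\Delta_{t+1}.
\end{equation}

{\bf Claim 1.} {\em $C$ is a reduced, non-aCM curve, and it is connected if
$m_t>3$.}

We have
$$(F_1\cdots F_t,\;G_1\cdots G_t)\subseteq J\subseteq(F_1\cdots F_t,\;G_t)
\subseteq(y,z).$$
So $J$ has height two, and $C_1$ is an aCM curve. The ideal on the left defines a
reduced union of lines, which meet the plane $x=0$ in distinct points. Hence $C_1$
is also such a union, and $J+(x)$ is the saturated ideal of a reduced set of points
$Z$, which contains $P=V(x,y,z)$. The plane curve $C_2$ is reduced for $w=0$, hence
for general $w$. Thus $C$ is reduced.

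The form $N$ vanishes on $Z\setminus\{P\}$ by (\ref{key}). It does not vanish at
$P$, since its factors are members of our collection other than $x,y,z$. As
$\Delta_1\in J$ and $w(P)\neq 0$, the form $Q$ also vanishes on $Z\setminus\{P\}$
and not at $P$. Therefore $C_1\cap C_2=Z\setminus\{P\}$, and (\ref{MV}) reads
\begin{equation}\label{rao}
\M_C\cong I_{Z\setminus\{P\}}/(I_Z+(Q)).
\end{equation}
The class of $N$ is nonzero, because $N\notin I_Z$ and $\deg N<\deg Q$. So $C$ is
not aCM.

If $m_t>3$, then $N$ is not constant, so $V(F_1\cdots F_t,G_t)\subseteq C_1$
contains more than one line. Then $Z\neq\{P\}$, and the connected curves $C_1$ and
$C_2$ meet.

{\bf Claim 2.} {\em The general plane section $X$ of $C$ has degree matrix $M$.}

Take a plane $L=0$ that misses $Z$ and contains no component of $C$. We work in
$R=S/(L)$, and keep the same names for the images of forms and ideals. Since $C_1$
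and $C_2$ are aCM and have disjoint sections, $I_X=J\cap(x,Q)$.

The plane misses $P$, so $R=k[x,y,z]$ and $w^\ell\in(x,y,z)$. By (\ref{key}), there
are forms $\alpha,\beta\in R$ such that $Q$ is congruent modulo $x$ to
$$Q'=\Delta_1+\alpha\Delta_t+\beta\Delta_{t+1}.$$
As $t\geq 2$, we have $J=(Q',\Delta_2,\ldots,\Delta_{t+1})$. Moreover $x$ is a
non-zerodivisor on $R/J$, since the plane misses $Z$. Hence
$$I_X=J\cap(x,Q')=(Q')+xJ=(Q',x\Delta_2,\ldots,x\Delta_{t+1}).$$
Subtract $\alpha$ times the first column of $A$ from column $t$, subtract $\beta$
times the first column from column $t+1$, and then multiply the first column by
$x$. Up to sign, the maximal minors of the new matrix are the generators of $I_X$
just listed. Its $(i,j)$ entry is zero or has degree $a_{i,j}$. The entries below
the diagonal are zero, so no entry is a nonzero constant. By the Hilbert-Burch
Theorem, the degree matrix of $X$ is $M$.
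\end{proof}

\begin{ex}
Let $M$ be the $3\times 4$ matrix of ones. With $(F_1,F_2,F_3)=(1,f,y)$ and
$(G_1,G_2,G_3)=(g,h,z)$ we get
$$C=V(hz,fz,fy)\cup V(x,\;ghz+w^2f).$$
This is a chain of three lines, together with a plane cubic that meets two of them.
Its arithmetic genus is $2$, whereas an aCM curve with matrix $M$ has genus $3$.
\end{ex}

For $M=E_b$, the construction gives a line and a disjoint plane curve of degree
$b+1$. The next result, which is not used elsewhere, shows that connectedness
cannot be achieved in this case.

\begin{prop}\label{exc}
A reduced, connected curve $C$ whose general plane section $X$ has degree matrix
$E_b$ is aCM.
\end{prop}

\begin{proof}
Let $b=1$. Then $H^1(\I_X(n))=0$ for $n\geq 1$, so
$(\M_C)_{n-1}\to(\M_C)_n$ is onto for $n\geq 1$ by (\ref{restr}). As $C$ is reduced
and connected, $(\M_C)_n=0$ for $n\leq 0$. Hence $\M_C=0$.

Let $b\geq 2$. By (\ref{res}), $X$ consists of $b+2$ points, not all on a line.
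Since $a_{2,1}\leq 0$, the two quadrics in $I_X$ have the form $ll_1,ll_2$, with
$l,l_1,l_2$ linear. So $b+1\geq 3$ of the points are collinear. Call the remaining
point special. Some component $\Gamma$ of $C$ contains the special point for a
dense set of planes. The pairs $(p,H)$, with $H$ a plane and $p\in\Gamma\cap H$,
form an irreducible threefold. Those with $p$ special form a constructible subset
of dimension three. So every point of a general plane section of $\Gamma$ is
special, and $\Gamma$ is a line.

The other components form a reduced curve $C'$ whose general plane section is
collinear. By a theorem of R.~Hartshorne (\cite{H}, Theorem~2.1), a curve of degree
at least $3$ with this property is planar, unless the characteristic is positive
and the curve is supported on a line. So $C'$ lies in a plane, which does not
contain $\Gamma$. Then $I_\Gamma+I_{C'}$ contains three independent linear forms.
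As $\Gamma$ meets $C'$, this sum is the saturated ideal of a point, and $\M_C=0$ by
(\ref{MV}).
\end{proof}

\begin{rem}
Theorems 2.7 and 2.18 in the arXiv version of \cite{G} exclude only $E_1$. By
Proposition~\ref{exc}, all the matrices $E_b$ have to be excluded. For these, the
curve constructed there is a plane curve together with an incident line, which is
aCM. With this correction, both statements are contained in Theorem~\ref{main}.
\end{rem}

\section{When can the curve be chosen smooth?}

In this section $k$ has characteristic $0$. We first record three more properties
of the curve just constructed.

\begin{lemma}\label{props}
Let $C$ be the curve in the proof of Theorem~\ref{main}. Then:
\begin{itemize}
\item[(a)] $I_C$ is generated in degrees at most $d_1+1$;
\item[(b)] $(\M_C)_n=0$ for $n\geq d_1$;
\item[(c)] $C$ lies on a smooth surface of each degree $d\geq d_1+1$.
\end{itemize}
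\end{lemma}

\begin{proof}
(a) By (\ref{key}), $yQ$ and $zQ$ lie in $J$. If a form $uQ+vx$ lies in $J$, then
evaluation at $P$ shows that $u\in(x,y,z)$. Since $x$ is a non-zerodivisor on
$S/J$, it follows that $I_C=J\cap(x,Q)=(yQ,zQ)+xJ$.

(b) A form of degree $n$ in $I_{Z\setminus\{P\}}$ can be made to vanish at $P$ by
subtracting a scalar multiple of $w^{n-d_1}Q$. Now apply (\ref{rao}).

(c) We check that $\dim T_pC\leq 2$ for all $p\in C$. Outside $C_1\cap C_2$ this
holds because $C_2$ is planar and no three lines of $C_1$ are concurrent. Near the
finite set $C_1\cap C_2=Z\setminus\{P\}$, the curve lies on the surface $Q=0$, as
$yQ,zQ\in I_C$. This surface is smooth at those points for $w=0$, since each of
them lies on just one of the planes of $\Delta_1=0$. The same is then true for
general $w$.

By (a), $\I_C(d)$ is globally generated. So a singularity at $p\in C$ imposes
$3-\dim T_pC$ linear conditions on $(I_C)_d$. This is two conditions at the smooth
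points of $C$, and one at each of the finitely many others. A general surface of
degree $d$ through $C$ is therefore smooth along $C$. It is smooth elsewhere by
Bertini's Theorem.
\end{proof}

We need two standard facts on linkage (see \cite{PS}, or \cite{M}, Theorem~5.3.1
and Proposition~5.2.10). Let $C$ and $D$ be curves with no common component, whose
union is a complete intersection of type $(p,q)$, and let $s=p+q$. Then
\begin{equation}\label{dual}
h^1(\I_C(n))=h^1(\I_D(s-4-n))\qquad\mbox{for all }n.
\end{equation}
Further, let $X,Y$ be the sections of $C,D$ by a general plane, and let $m'_i,d'_j$
be the shifts in the minimal free resolution of $I_Y$. Then $I_X$ has a free
resolution
\begin{equation}\label{link}
0\to\bigoplus_j R(d'_j-s)\to\bigoplus_i R(m'_i-s)\oplus R(-p)\oplus R(-q)
\to I_X\to 0.
\end{equation}
Its matrix is the transpose of the Hilbert-Burch matrix of $Y$, with two extra
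columns that express the linking forms in terms of the generators of $I_Y$. In
particular, it is minimal if $p$ and $q$ exceed every $d'_j$.

The following is Theorem~3.15 of \cite{G}.

\begin{thm}\label{smooth}
Let $M$ be a degree matrix with $t\geq 3$ rows, with $a_{t,1}\leq 2$, and with
$a_{i+1,i}>0$ for $1\leq i<t$. Then $M$ is the degree matrix of the general plane
section of a smooth, integral, non-aCM curve $C\subset\PP^3$.
\end{thm}

\begin{proof}
Let $M'$ be the $(t-1)\times t$ matrix with entries $a'_{i,j}=a_{t+1-j,\,t-i}$. Its
diagonal consists of the subdiagonal entries of $M$, so it is a degree matrix. Its
smallest entry is $a_{t,1}\leq 2$. Put $s=d_t+d_{t+1}$. By (\ref{dj}),
$$d'_1=a_{1,1}+\ldots+a_{t-1,t-1}=d_{t+1}-a_{t,t}=s-m_t.$$
Hence $2\leq d'_1<d_{t+1}\leq d_t$, and the shifts of $M'$ are
\begin{equation}\label{shifts}
d'_j=s-m_{t+1-j},\qquad m'_i=s-d_{t-i}.
\end{equation}

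Let $D$ be the curve constructed for $M'$ in Theorem~\ref{main}; it need not be
connected. By Lemma~\ref{props}(c), $D$ lies on a smooth surface of degree
$d_{t+1}$. By Lemma~\ref{props}(a), the surfaces of degree $d_t$ through $D$ cut on
it, residually to $D$, a linear system without base points. A general member $C$ is
smooth by Bertini's Theorem, and has no component in common with $D$. It is not
empty, since $D$ is not a complete intersection.

By (\ref{dual}), $C$ is not aCM. Since $s-4\geq 2d'_1-2\geq d'_1$,
Lemma~\ref{props}(b) and (\ref{dual}) give $h^1(\I_C)=0$. So $C$ is connected, hence
integral. Finally, the resolution (\ref{link}) is minimal because
$d_t\geq d_{t+1}>d'_1$. By (\ref{shifts}), its shifts are $m_1,\ldots,m_t$ and
$d_1,\ldots,d_{t+1}$. Thus the general plane section of $C$ has degree matrix $M$.
\end{proof}

\begin{thebibliography}{GM}

\bibitem[E]{E} D. Eisenbud, {\em Commutative Algebra with a View Toward Algebraic
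Geometry}, Graduate Texts in Math. 150, Springer, 1995.

\bibitem[Ga]{Ga} F. Gaeta, {\em Nuove ricerche sulle curve sghembe algebriche di
residuale finito e sui gruppi di punti del piano}, Ann. Mat. Pura Appl. (4) 31
(1950), 1--64.

\bibitem[GM]{GM} A.V. Geramita and J. Migliore, {\em Hyperplane sections of a smooth
curve in $\PP^3$}, Comm. Algebra 17 (1989), 3129--3164.

\bibitem[G]{G} E. Gorla, {\em The general hyperplane section of a curve}, Trans.
Amer. Math. Soc. 358 (2006), 819--869; arXiv:math/0309189.

\bibitem[H]{H} R. Hartshorne, {\em The genus of space curves}, Ann. Univ. Ferrara
Sez. VII 40 (1994), 207--223.

\bibitem[HU]{HU} C. Huneke and B. Ulrich, {\em General hyperplane sections of
algebraic varieties}, J. Algebraic Geom. 2 (1993), 487--505.

\bibitem[LR]{LR} R. Lazarsfeld and P. Rao, {\em Linkage of general curves of large
degree}, in: Algebraic Geometry -- Open Problems (Ravello, 1982), Lecture Notes in
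Math. 997, Springer, 1983, 267--289.

\bibitem[M]{M} J. Migliore, {\em Introduction to Liaison Theory and Deficiency
Modules}, Progress in Math. 165, Birkh\"auser, 1998.

\bibitem[M2]{M2} J. Migliore, {\em Hypersurface sections of curves}, in:
Zero-dimensional Schemes (Ravello, 1992), de Gruyter, 1994, 269--282.

\bibitem[PS]{PS} C. Peskine and L. Szpiro, {\em Liaison des vari\'et\'es
alg\'ebriques I}, Invent. Math. 26 (1974), 271--302.

\bibitem[S]{S} R. Strano, {\em A characterization of complete intersection curves in
$\PP^3$}, Proc. Amer. Math. Soc. 104 (1988), 711--715.

\end{thebibliography}

\end{document}
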